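\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thmx}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\smat}[1]{\bigl(\begin{smallmatrix}#1\end{smallmatrix}\bigr)}
\newcommand{\saw}[1]{\Bigl(\!\!\Bigl(#1\Bigr)\!\!\Bigr)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sgn}{sgn}
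\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\jump}{jump}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The Rademacher symbols for arbitrary lattices]{Modular knots, locally harmonic Maass forms, and the Rademacher symbols for arbitrary lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending a theorem of Ghys, Matsusaka and Ueki expressed the linking number of a modular knot with the missing torus knot $K_{p,q}$ by a Rademacher symbol for the triangle group $\Gamma_{p,q}$. We replace the group by any lattice in $\wt{\SL_2}\R$, cocompact or not, and the two knots by any two rationally null-homologous sums of modular knots and missing knots. The linking number is read off from a holomorphic function of complex weight, together with modular integrals of fractional weights. This covers two modular knots for any triangle group, and their individual lifts to $S^3$ or to a Brieskorn sphere. The new symbols satisfy a Hermitian reciprocity law.
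\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Rademacher symbol records how the logarithm of the discriminant function transforms under $\SL_2\Z$. Ghys \cite{Gh} found that it is also a linking number. A primitive hyperbolic element $\gamma$ defines a closed orbit $C_\gamma$ of the geodesic flow, called a \emph{modular knot}, and the symbol counts how often $C_\gamma$ winds around the trefoil missing from $\SL_2\Z\backslash\SL_2\R\subset S^3$.

In this article, we prove a theorem of this kind for every lattice in $\wt{\SL_2}\R$, and for any two sums of closed orbits and missing knots whose linking number is defined.

Let us first recall what is known. Take coprime integers $2\le p<q$ and put $r=pq-p-q$. For the triangle group $\Gamma_{p,q}=\Gamma(p,q,\infty)$, the space $\Gamma_{p,q}\backslash\SL_2\R$ is the complement of a knot $\ol K_{p,q}$ in the lens space $L(r,p-1)$. It has the complement of the torus knot $K_{p,q}\subset S^3$ as an $r$-fold cover. Matsusaka and Ueki \cite{MU} constructed a cusp form $\Delta_{p,q}$ and a symbol $\psi_{p,q}$ with
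\[
\log\Delta_{p,q}(\gamma z)-\log\Delta_{p,q}(z)=2pq\log j(\gamma,z)+2\pi i\,\psi_{p,q}(\gamma),
\]
where $j(\gamma,z)=cz+d$ for $\gamma=\smat{a&b\\c&d}$. Their main theorem states that, for primitive $\gamma$ with $\tr\gamma>2$ and $c>0$, and for a component $C'_\gamma\subset S^3$ of the preimage of $C_\gamma$,
\begin{equation}\label{eq:MU}
\lk(C_\gamma,\ol K_{p,q})=\frac{\psi_{p,q}(\gamma)}{r},\qquad
\lk(C'_\gamma,K_{p,q})=\frac{\psi_{p,q}(\gamma)}{\gcd(r,\psi_{p,q}(\gamma))}.
\end{equation}
Burrin and von Essen \cite{BvE} treated winding numbers about a cusp for other Fuchsian groups.

In these results one of the two knots comes from a cusp. For two modular knots of $\SL_2\Z$, Duke, Imamo\={g}lu, and T\'oth \cite{DIT} found a symbol that links the symmetrized cycles $C_\gamma+C_{\gamma^{-1}}$. The problem of removing the symmetrization is recorded in \cite[Subsection 5.3.1]{MU}, along with the expectation of similar results for general triangle groups. Matsusaka \cite{Ma} recently solved the case of $\SL_2\Z$. He constructs a $q$-series with a rational period function and compares its homogenized cycle integrals with a combinatorial formula of Simon \cite{Si}. A cocompact group has no $q$-series, and a function on the upper half-plane $\bbH$ attached to $\gamma$ does not distinguish the lifts $C'_\gamma$. We deal with both difficulties.

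Let $\Gamma<\PSL_2\R$ be any lattice, let $V$ be the area of $X=\Gamma\backslash\bbH$, and let $\ol X$ be the compact Riemann surface obtained by adding the cusps. Adding a knot $K_\fa$ to $M=\Gamma\backslash\PSL_2\R$ for each cusp $\fa$ gives a closed $3$-manifold $\ol M$. By a \emph{cycle} we mean a finite integral combination $A$ of modular knots and knots $K_\fa$. Its length $\ell(A)$ is the corresponding combination of the lengths of the closed geodesics, with $\ell(K_\fa)=0$.

We call $A$ \emph{admissible} if its image in $H_1(\ol X;\Z)$ vanishes. We will see that this holds exactly when $A$ is rationally null-homologous in $\ol M$, which is the condition under which linking numbers are defined. If $\ol X$ has genus $0$, every cycle is admissible.

To an admissible $A$ we attach a nowhere vanishing holomorphic function $\Delta_A=\exp F_A$ on $\bbH$ such that, for $\sigma\in\Gamma$,
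\begin{equation}\label{eq:law}
F_A(\sigma z)-F_A(z)=2\nu\log j(\sigma,z)-2\sum_w m_w(\sigma)\log(z-w)+2\pi i\,\psi_A(\sigma).
\end{equation}
The sum is finite, the $w$ are hyperbolic fixed points, and the $m_w(\sigma)$ are explicit integers. The weight $2\nu$ is complex, with $\Im\nu=\ell(A)/V$. For a hyperbolic $\sigma$ with attracting fixed point $w_\sigma$ and translation length $\ell(\sigma)$, we define the \emph{Rademacher symbol of $A$} by
\begin{equation}\label{eq:Psi}
\Psi_A(\sigma)=\frac1{2\pi i}\lim_{z\to w_\sigma}\bigl(F_A(\sigma z)-F_A(z)\bigr)-\frac{\ell(A)\ell(\sigma)}{2\pi V}.
\end{equation}

A lattice $\Lambda<\wt{\SL_2}\R$ projects onto a lattice $\Gamma<\PSL_2\R$ and has finite index $N$ in the preimage of $\Gamma$. It gives a closed manifold $\ol M_\Lambda\supset\Lambda\backslash\wt{\SL_2}\R$ and an $N$-fold, possibly branched, cover $h:\ol M_\Lambda\to\ol M$. Cycles and admissibility are defined there in the same way. We write $\varphi^s$ for the geodesic flow.

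\begin{thmx}\label{thm:main}
{\rm (I)} Let $\Gamma<\PSL_2\R$ be any lattice. For admissible cycles $A$ and $B=\sum_kc_kC_{\sigma_k}$ in $\ol M$, we have
\[
\lk(A,B)=\sum_kc_k\Re\Psi_A(\sigma_k).
\]
In particular, if $\ol X$ has genus $0$, as it does for every triangle group, then
\[
\lk(C_\gamma,C_\sigma)=\Re\Psi_{C_\gamma}(\sigma)
\]
for all primitive hyperbolic $\gamma,\sigma\in\Gamma$.

{\rm (II)} Let $\Lambda<\wt{\SL_2}\R$ be any lattice, let $\hat A$ be an admissible cycle in $\ol M_\Lambda$, and put $A=h_*\hat A$. With the modular integrals $U_{j/N}$ of weights $2j/N$ attached to $\hat A$ in Proposition \ref{prop:U}, put
\[
\mathcal F_{\hat A}(g)=\frac1N\Bigl(F_A(gi)+\sum_{j=1}^{N-1}\frac{\pi}{\sin(\pi j/N)}\,U_{j/N}(g)\Bigr).
\]
Let $\hat B=\sum_kc_kC_k$ be admissible, where $C_k$ is a modular knot of length $\ell_k$ through the point $\Lambda g_k$. Then
\[
\lk(\hat A,\hat B)=\frac1{2\pi}\sum_kc_k\Im\lim_{s\to\infty}\bigl(\mathcal F_{\hat A}(\varphi^{s+\ell_k}g_k)-\mathcal F_{\hat A}(\varphi^{s}g_k)\bigr)-\frac{\ell(\hat A)\ell(\hat B)}{2\pi NV}.
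\]
\end{thmx}

The two cycles may share components, in which case self-linking is taken with the stable framing. Theorem \ref{thm:lk} allows cusp knots in the second cycle as well, and it writes the contribution of the $U_{j/N}$ as a finite sum of sawtooth values.

For $\Gamma_{p,q}$ and the missing knot, Theorem \ref{thm:main} is \eqref{eq:MU}. For $\SL_2\Z$ and two distinct modular knots, it is the linking formula of \cite{Ma}. Both specializations are checked in Section \ref{s5}. Part (II) applies to any two modular knots around $K_{p,q}$ in $S^3$. It also applies to the Brieskorn manifolds $\Sigma(p_1,p_2,p_3)$ with $\sum1/p_k<1$, which have the form $\Lambda\backslash\wt{\SL_2}\R$ by Milnor \cite{Mi}.

The complex-valued symbol has further properties. We call two cycles \emph{transverse} if no unoriented closed geodesic underlies both. For such cycles $\Psi_A(B)$ is defined by linearity in $B$; see Subsection \ref{ss:rec}. Let $n_A$ be the step function on $X$ which increases by the multiplicity of $A$ when a geodesic of $A$ is crossed from right to left. It is normalized in \eqref{eq:n}, and it has mean zero if $A$ contains no cusp knot.

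\begin{thmx}\label{thm:omni}
Let $A$ and $B$ be transverse admissible cycles in $\ol M$.
\begin{enumerate}
\item Cycle integral {\rm (Subsection \ref{ss:cyc}):} Up to explicit geometric terms, the value of $\Psi_A$ on a modular knot of $B$ is the cycle integral of a locally harmonic Maass form $E_A^*$ of weight $2$.
\item Reciprocity {\rm (Subsection \ref{ss:rec}):} $\Psi_A(B)=\ol{\Psi_B(A)}$.
\item Areas and angles {\rm (Subsection \ref{ss:lk}):} If $A$ and $B$ contain no cusp knots, then
\[
\lk(A,B)=-\frac1{2\pi}\Bigl(\int_Xn_An_B\,\frac{dx\,dy}{y^2}+\sum(\pi-|\vartheta|)\Bigr),
\]
where $\vartheta\in(-\pi,\pi)$ runs, with multiplicities, over the angles at which the oriented geodesics of $A$ and $B$ cross.
\end{enumerate}
\end{thmx}

Several ingredients have predecessors. For $\SL_2\Z$, period functions with poles at attracting fixed points occur in Choie--Zagier \cite{CZ} and in \cite{Ma}, where a locally holomorphic completion is also used. Evaluating a cocycle at a fixed point of its argument is the device of Darmon and Vonk \cite{DV1,DV2}. Our reciprocity law is an archimedean analogue of the antisymmetry which they conjectured and Sprehe \cite{Sp} proved. The notion of a locally harmonic Maass form is taken from \cite{BKK}.

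Pairwise linking numbers have been computed by combinatorial methods for $\SL_2\Z$ \cite{Si,Ri}, and by templates for triangle groups \cite{De1,De2}. For closed surfaces, Dang and Rivi\`ere \cite{DR} express them by Poincar\'e series and by Euler characteristics. Theorem \ref{thm:omni} (3) should be seen as a Gauss--Bonnet form of the latter formula which allows cusps and cone points. Our proof uses none of these computations. It compares the boundary values of \eqref{eq:law} directly with a Seifert chain made of halves of stable leaves.

In Section \ref{s2} we construct $E_A^*$ and $\Delta_A$. In Section \ref{s3} we study the symbol $\Psi_A$. In Section \ref{s4} we prove Theorem \ref{thm:main}. In Section \ref{s5} we make the results explicit for $\Gamma_{p,q}$, compute an example in $S^3$, and state two problems.

\section{Locally harmonic Maass forms for Fuchsian groups}\label{s2}

In this section, we attach to an admissible cycle $A$ a form $E_A^*$ of weight $2$ and the function $\Delta_A$. They play the roles that $E_2^{(p,q),*}$ and $\Delta_{p,q}^{1/r}$ play in \cite{MU}.

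\subsection{Modular knots and cusp knots}

Put $G=\PSL_2\R$ and $d\mu=y^{-2}dx\wedge dy$. We identify $G$ with $\bbH\times\partial\bbH$ by $g\mapsto(z,\xi)=(gi,g\infty)$, and we orient it by $dx\wedge dy\wedge d\xi$. Left multiplication becomes the diagonal action. The flow $\varphi^sg=g\smat{e^{s/2}&0\\0&e^{-s/2}}$ fixes $\xi$ and moves $z$ towards $\xi$ with unit speed. The sets $\bbH\times\{\xi\}$ are its (weak) stable leaves.

Let $\mathcal P$ be the set of fixed points of hyperbolic elements of $\Gamma$. After a conjugation we assume $\infty\notin\mathcal P$; this is automatic if $\infty$ is a cusp. Each $w\in\mathcal P$ is the attracting fixed point $w_\gamma$ of a unique primitive hyperbolic $\gamma$, and $\gamma$ generates its stabilizer. Let $S_w$ be the axis of $\gamma$, oriented towards $w$, and let $\one_w$ be the indicator function of the half-plane on its left. The \emph{modular knot} $C_\gamma$ is the image of $S_w\times\{w\}$ in $M=\Gamma\backslash G$. Thus modular knots correspond to $\Gamma$-orbits in $\mathcal P$. We put $C_{\gamma^n}=nC_\gamma$ for $n>0$.

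For a cusp $\fa$, let $T_\fa$ be the generator of its stabilizer which is conjugate in $G$ to $z\mapsto z+1$, and let $q_\fa$ be the usual local parameter. Over a small punctured $q_\fa$-disc $D^*$ we have $M\cong D^*\times S^1$. The second coordinate is the counterclockwise angle at $z$ from the direction of $\fa$ to that of $\xi$. We obtain $\ol M$ by adding the oriented \emph{cusp knots} $K_\fa=\{0\}\times S^1$. The horocycle from $(z,\fa)$ to $(T_\fa z,\fa)$ is a positive meridian of $K_\fa$, as in \cite[Subsection 4.2]{MU}.

\subsection{Admissible cycles}

Let $A=\sum a_\gamma C_\gamma+\sum b_\fa K_\fa$ be a cycle. For $w\in\mathcal P$, let $a(w)$ be the coefficient of the corresponding modular knot. The sign $\int_A$ will mean $\sum a_\gamma$ times the integral over one period of the axis of $\gamma$, so that $\ell(A)=\int_Ads$.

The geodesics $S_w$ with $a(w)\ne0$ form a locally finite family. Their union $\mathcal S_A$ misses a horoball at each cusp. Fix $z_0\in\bbH-\mathcal S_A$ and put
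\[
\epsilon_w(z)=a(w)\bigl(\one_w(z)-\one_w(z_0)\bigr),\qquad m_w(\sigma)=\epsilon_w(\sigma^{-1}z_0).
\]
On a compact set only finitely many $\epsilon_w$ are non-zero. Since $\one_{\sigma w}(\sigma z)=\one_w(z)$, we have
\begin{equation}\label{eq:eps}
\epsilon_{\sigma w}(\sigma z)=\epsilon_w(z)-m_w(\sigma),\qquad
m_w(\sigma_1\sigma_2)=m_{\sigma_2w}(\sigma_1)+m_w(\sigma_2).
\end{equation}

\begin{lemma}\label{lem:adm}
The cycle $A$ is admissible if and only if $\sum_wm_w(\sigma)=0$ for all $\sigma\in\Gamma$.
\end{lemma}

\begin{proof}
A generic path from $z_0$ to $\sigma^{-1}z_0$ projects to a loop in $\ol X$, and the sum is the intersection number of the image of $A$ with this loop. Such loops generate $H_1(\ol X;\Z)$, on which the intersection form is non-degenerate.
\end{proof}

From now on $A$ is admissible. By \eqref{eq:eps}, the function $\sum_w\epsilon_w$ is then $\Gamma$-invariant. It is constant near each cusp, hence bounded. We define a constant $n_0$ and a function $n_A$ by
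\begin{equation}\label{eq:n}
n_A(z)=n_0+\sum_w\epsilon_w(z),\qquad\int_Xn_A\,d\mu=2\pi\sum_\fa b_\fa,
\end{equation}
and we put
\[
\nu_A(z)=n_A(z)+\frac{i\ell(A)}V,\qquad\nu=\nu_A(z_0)=n_0+\frac{i\ell(A)}V.
\]
The functions $n_A$ and $\nu_A$ do not depend on $z_0$. Their values near a cusp are written $n_A(\fa)$ and $\nu_A(\fa)$.

\subsection{The locally harmonic Maass form $E_A^*(z)$ of weight $2$}

For $w\in\R$, put
\[
\theta_w=\Bigl(\frac1{iy}-\frac2{z-w}\Bigr)dz,\qquad\theta_\infty=\frac{dz}{iy}.
\]

\begin{lemma}\label{lem:theta}
For $w\in\partial\bbH$ and $g\in G$, we have $g^*\theta_{gw}=\theta_w$, $d\theta_w=-i\,d\mu$, and $|\theta_w|=|dz|/y$. On a geodesic oriented towards $w$, the form $\theta_w$ restricts to the arc length $ds$.
\end{lemma}

\begin{proof}
We have $\theta_w=2\partial\log(y/|z-w|^2)$ and $\theta_\infty=2\partial\log y$. These Poisson kernels are permuted by $G$ up to constant factors, which gives the first assertion. The others then reduce to $w=\infty$, where $\theta_\infty=(dy-i\,dx)/y$.
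\end{proof}

\begin{proposition}\label{prop:omega}
There is a holomorphic function $F_A$ on $\bbH$ such that the form
\begin{equation}\label{eq:omega}
\omega_A=dF_A+\nu\theta_\infty+\sum_w\epsilon_w\theta_w
\end{equation}
has the following properties.
\begin{enumerate}
\item[(i)] It is $\Gamma$-invariant.
\item[(ii)] Near each cusp, $\omega_A-\nu_A(\fa)\theta_\fa-b_\fa\,dq_\fa/q_\fa$ extends holomorphically to $q_\fa=0$.
\end{enumerate}
These properties determine $F_A'$ up to a holomorphic cusp form of weight $2$.
\end{proposition}

\begin{proof}
Define a complex measure $\rho_A$ on $\ol X$ by
\[
\int f\,d\rho_A=-\int_Af\,ds-i\int_Xf\nu_A\,d\mu+2\pi i\sum_\fa b_\fa f(\fa).
\]
By \eqref{eq:n}, its total mass is $-\ell(A)-i\bigl(2\pi\sum b_\fa+i\ell(A)\bigr)+2\pi i\sum b_\fa=0$.

Suppose first that $\Gamma$ is torsion-free. The operator $d\partial$ is a non-zero multiple of the Laplacian. Hence there is a distribution $u$ on $\ol X$, unique up to a constant, with $d\partial u=\rho_A$. Put $\omega_A=\partial u$ and pull it back to $\bbH$.

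The oriented boundary of the left half-plane of $S_w$ is $S_w$. So Stokes' theorem and Lemma \ref{lem:theta} give the equation of currents $d(\one_w\theta_w)=-ds|_{S_w}-i\one_w\,d\mu$. Consequently
\[
d\Bigl(\nu\theta_\infty+\sum_w\epsilon_w\theta_w\Bigr)=-\sum_wa(w)\,ds|_{S_w}-i\nu_A\,d\mu=d\omega_A .
\]
A closed current of type $(1,0)$ is a holomorphic form, by Weyl's lemma. This yields $F_A$ satisfying \eqref{eq:omega} and (i).

Near a cusp we have $\theta_\fa=dq_\fa/(q_\fa\log|q_\fa|)$. Its integral over the circle $|q_\fa|=\varepsilon$ tends to $0$ with $\varepsilon$, so $d\theta_\fa=-i\,d\mu$ holds on the whole disc. Moreover $d(dq_\fa/q_\fa)$ is the point mass $2\pi i$ at $\fa$. Thus the form in (ii) is a closed current on the disc, and Weyl's lemma applies again.

For general $\Gamma$, choose a torsion-free normal subgroup of finite index. Apply the above to the pull-back of $\rho_A$ to its compact Riemann surface, where the point masses are multiplied by the ramification indices. The form $\partial u$ is uniquely determined by this $\Gamma$-invariant measure, so it is $\Gamma$-invariant.

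Finally, the difference of two solutions is a holomorphic $1$-form on $\ol X$.
\end{proof}

We always use the solution $\omega_A=\partial u$, which is linear in $A$ and independent of $z_0$. We define $E_A^*$ by
\[
\omega_A=2\pi i\,E_A^*(z)\,dz.
\]
This function transforms with weight $2$. On each component of $\bbH-\mathcal S_A$ it is a holomorphic function minus $\nu_A/(2\pi y)$, so it is a locally harmonic Maass form.

\begin{remark}
If $\ol X$ has genus $0$ and $J:\ol X\to\mathbb P^1$ is an isomorphism, then
\[
E_A^*(z)=-\frac1{4\pi^2}\int_{\ol X}\frac{J'(z)}{J(z)-J(\tau)}\,d\rho_A(\tau).
\]
Indeed, after multiplication by $2\pi i\,dz$, both sides are currents of type $(1,0)$ on $\ol X$ with differential $\rho_A$. This explicit formula applies to the cocompact triangle groups.
\end{remark}

\subsection{The function $\Delta_A(z)$ of weight $2\nu$}

Put $\Delta_A=\exp F_A$ and $R_A(\sigma,z)=F_A(\sigma z)-F_A(z)$. Then
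\begin{equation}\label{eq:Rcoc}
R_A(\sigma_1\sigma_2,z)=R_A(\sigma_1,\sigma_2z)+R_A(\sigma_2,z).
\end{equation}
We take $\arg j(\sigma,z)\in[-\pi,\pi)$ and $\arg(z-w)\in(0,\pi)$.

\begin{proposition}
For each $\sigma\in\SL_2\R$ whose image lies in $\Gamma$, there is a constant $\psi_A(\sigma)$ for which \eqref{eq:law} holds.
\end{proposition}

\begin{proof}
Pull \eqref{eq:omega} back by $\sigma$, and use \eqref{eq:eps} and Lemma \ref{lem:theta}. The invariance of $\omega_A$ gives
\[
dR_A(\sigma,z)=\nu(\theta_\infty-\theta_{\sigma^{-1}\infty})+\sum_wm_w(\sigma)\theta_w .
\]
By Lemma \ref{lem:adm}, this equals $2\nu\,d\log j(\sigma,z)-2\sum_wm_w(\sigma)\,d\log(z-w)$.
\end{proof}

\begin{remark}
For cocompact $\Gamma$ the complex weight cannot be avoided. Suppose that a holomorphic function satisfies \eqref{eq:law} with $\nu'$ in place of $\nu$. It defines an invariant form $\omega'$ as in \eqref{eq:omega}. Then $\omega'-\omega_A$ is smooth, with differential $-i(\nu'-\nu)\,d\mu$. Integration over $X$ gives $\nu'=\nu$.
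\end{remark}

\section{The Rademacher symbols}\label{s3}

In this section, we describe $\Psi_A$ by a cocycle of step functions and by a cycle integral, and we prove the reciprocity law.

Let $\sigma$ be hyperbolic, represented by a matrix with $\tr\sigma>2$. It preserves each side of its axis, so $m_{w_\sigma}(\sigma)=0$. Hence the limit in \eqref{eq:Psi} exists. Since $j(\sigma,w_\sigma)=e^{\ell(\sigma)/2}$, formula \eqref{eq:law} gives
\begin{equation}\label{eq:RePsi}
\Re\Psi_A(\sigma)=\Re\psi_A(\sigma)-\sum_{w>w_\sigma}m_w(\sigma).
\end{equation}

\subsection{The $1$-cocycle $\Phi_A$}

For a step function $f$ on an oriented circle, put $\jump f=\sum_\xi\bigl(f(\xi+0)-f(\xi-0)\bigr)[\xi]$. Identities between step functions are understood away from the jumps.

\begin{definition}
For $\sigma\in\Gamma$ and all but finitely many $\xi\in\R$, we put
\[
\Phi_A(\sigma,\xi)=\lim_{z\to\xi}\Bigl(\frac1{2\pi}\Im R_A(\sigma,z)-\frac{\ell(A)}{\pi V}\log|j(\sigma,z)|\Bigr).
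\]
\end{definition}

\begin{lemma}\label{lem:Phi}
Each $\Phi_A(\sigma,\cdot)$ is a step function on $\partial\bbH$, and the following hold.
\begin{enumerate}
\item $\Phi_A(\sigma_1\sigma_2,\xi)=\Phi_A(\sigma_1,\sigma_2\xi)+\Phi_A(\sigma_2,\xi)$.
\item $\jump\Phi_A(\sigma,\cdot)=\sum_wm_w(\sigma)[w]+n_0\bigl([\infty]-[\sigma^{-1}\infty]\bigr)$.
\item $\Phi_A(\sigma,w_\sigma)=\Re\Psi_A(\sigma)$ for hyperbolic $\sigma$.
\item $\Phi_A(T_\fa,\fa)=b_\fa$ for every cusp $\fa\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $R_A$ and $\log|j|$ satisfy \eqref{eq:Rcoc}, which gives (1). By \eqref{eq:law},
\[
\Phi_A(\sigma,\xi)=\Re\psi_A(\sigma)+\frac{n_0}\pi\arg j(\sigma,\xi+i0)-\sum_{w>\xi}m_w(\sigma).
\]
The function $\pi^{-1}\arg j(\sigma,\xi+i0)$ has jump $[\infty]-[\sigma^{-1}\infty]$. The last sum has no jump at $\infty$, by Lemma \ref{lem:adm}. This proves (2), and comparison with \eqref{eq:RePsi} proves (3).

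On a small horoball at $\fa$, Proposition \ref{prop:omega} writes $dF_A$ as the sum of $b_\fa\,dq_\fa/q_\fa$, a form holomorphic at $q_\fa=0$, and a finite combination of forms $\theta_w$ with constant coefficients. Integrate along the horocycle from $z$ to $T_\fa z$, and let $z$ tend to $\fa$ vertically. The hyperbolic length of the path tends to $0$, so the integrals of the $\theta_w$ tend to $0$ as well. Hence $R_A(T_\fa,z)\to2\pi ib_\fa$. Since $|j(T_\fa,\fa)|=1$, we obtain (4).
\end{proof}

\subsection{Cycle integrals}\label{ss:cyc}

Let $B$ be a cycle transverse to $A$, with coefficients $a'(w)$ and $b'_\fa$. If $S_w$ and $S_{w'}$ cross, let $\vartheta\in(-\pi,\pi)$ be the counterclockwise angle from $S_{w'}$ to $S_w$. Summing over the $\Gamma$-orbits of such pairs $(w,w')$, we put
\[
\kappa(A,B)=\sum a(w)a'(w')\Bigl(\pi-|\vartheta|-2i\sgn(\vartheta)\log\sin\frac{|\vartheta|}2\Bigr).
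\]
This sum is finite, and $\kappa(B,A)=\ol{\kappa(A,B)}$.

\begin{theorem}\label{thm:cyc}
Let $\sigma$ be primitive hyperbolic, with $C_\sigma$ transverse to $A$. Then
\[
\Psi_A(\sigma)=\int_{C_\sigma}E_A^*(z)\,dz+\frac1{2\pi i}\int_{C_\sigma}n_A\,ds-\frac1{2\pi}\kappa(A,C_\sigma).
\]
In particular, $\Psi_A(\sigma)$ depends only on $A$ and on the conjugacy class of $\sigma$.
\end{theorem}

\begin{proof}
By \eqref{eq:omega}, a change of $z_0$ adds to $F_A$ a constant and finitely many multiples of functions $\log(z-w)$ with $a(w)\neq0$. These are continuous at $w_\sigma$, so $\Psi_A(\sigma)$ is unchanged. We may therefore take $z_0$ on the axis of $\sigma$. Parametrize the axis by arc length $s$, starting at $z_0$, and put $\ell=\ell(\sigma)$.

For $w\ne w_\sigma$, let $\eta_w$ be the form $\theta_w+ds$ on the axis. In coordinates where the axis is $i\R_{>0}$ oriented upwards, we have $\eta_w=-2\,d\log(1-w/z)$. Thus $\eta_w$ is integrable as $s\to\infty$. Suppose that $S_w$ crosses the axis at $s=s_w$ with angle $\vartheta$, and scale the coordinates so that the crossing point is $i$. Then $w=-\cot(\vartheta/2)$, and
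\begin{equation}\label{eq:eta}
\int_{s_w}^\infty\eta_w=2\log\Bigl(1-i\cot\frac\vartheta2\Bigr)=-2\log\sin\frac{|\vartheta|}2-i\sgn(\vartheta)(\pi-|\vartheta|).
\end{equation}
If $s_w>0$, then $\epsilon_w$ equals $0$ before the crossing and $-a(w)\sgn\vartheta$ after it.

On the axis, \eqref{eq:omega} reads
\[
dF_A=\omega_A+\nu_A\,ds-\nu\eta_\infty-\sum_w\epsilon_w\eta_w.
\]
Integrate over $n\ell\le s\le(n+1)\ell$ and let $n\to\infty$. The first two terms are periodic, and the integral of the third tends to $0$. In the last term only the points $\sigma^kw$ with $0<s_w<\ell$ and $0\le k\le n$ contribute. For each such $w$, translation by $\sigma^{-k}$ turns the sum over $k$ into $-a(w)\sgn(\vartheta)\int_{s_w}^{(n+1)\ell}\eta_w$. These $w$ index the terms of $\kappa(A,C_\sigma)$. By \eqref{eq:eta}, we get
\[
\lim_{z\to w_\sigma}R_A(\sigma,z)=\int_{C_\sigma}\omega_A+\int_{C_\sigma}n_A\,ds+\frac{i\ell(A)\ell}V-i\kappa(A,C_\sigma).
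\]
Division by $2\pi i$ gives the assertion.
\end{proof}

\subsection{The reciprocity law}\label{ss:rec}

We put $\Psi_A(C_\sigma)=\Psi_A(\sigma)$ and $\Psi_A(K_\fa)=\nu_A(\fa)$, and we extend $\Psi_A$ linearly to cycles transverse to $A$.

\begin{theorem}\label{thm:rec}
For transverse admissible cycles $A$ and $B$, we have
\begin{align*}
\Psi_A(B)={}&\sum_\fa\bigl(b_\fa n_B(\fa)+b'_\fa n_A(\fa)\bigr)-\frac1{2\pi}\Bigl(\int_Xn_An_B\,d\mu+\kappa(A,B)\Bigr)\\
&+\frac1{2\pi i}\Bigl(\int_Bn_A\,ds-\int_An_B\,ds\Bigr).
\end{align*}
In particular, $\Psi_A(B)=\ol{\Psi_B(A)}$.
\end{theorem}

\begin{proof}
Remove small discs about the cusps and the cone points from $X$. Cut the rest along the geodesics of $A$ and $B$, and apply Stokes' theorem to $n_B\omega_A$ on each piece. The differential is $-in_B\nu_A\,d\mu$. From right to left, $n_B$ jumps by $a'(w)$ across a geodesic of $B$, and $\omega_A$ jumps by $a(w)\theta_w=a(w)\,ds$ across a geodesic of $A$. As the discs shrink, a cone point contributes $0$ and a cusp contributes $-2\pi ib_\fa n_B(\fa)$. Hence
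\[
\int_B\omega_A+\int_An_B\,ds-2\pi i\sum_\fa b_\fa n_B(\fa)=-i\int_Xn_An_B\,d\mu+\frac{2\pi\ell(A)}V\sum_\fa b'_\fa,
\]
where we used \eqref{eq:n} for $B$. Substitute this into Theorem \ref{thm:cyc} and add $\sum b'_\fa\nu_A(\fa)$. The terms containing $\ell(A)$ cancel, and the formula follows. Exchanging $A$ and $B$ conjugates its right-hand side.
\end{proof}

\section{Linking numbers of modular knots}\label{s4}

In this section, we prove Theorem \ref{thm:main}. We work with a general lattice $\Lambda<\wt{\SL_2}\R$ throughout. Part (I) is the case $N=1$.

\subsection{Modular knots in the $N$-fold cover}

We realize the universal cover of $\partial\bbH$ as $\R\to\partial\bbH$, $t\mapsto\bar t=-\cot\pi t$. The group $\wt{\SL_2}\R$ acts on $\R$ by increasing maps, and its center is the group $\Z$ of integer translations. The lattice $\Lambda$ meets the center in $N\Z$. Hence $\Gamma\cong\Lambda/N\Z$ acts on $\bbS=\R/N\Z$. The map $g\mapsto(gi,g0)$ identifies $G_N=\wt{\SL_2}\R/N\Z$ with $\bbH\times\bbS$, so that
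\[
M_\Lambda=\Lambda\backslash\wt{\SL_2}\R=\Gamma\backslash(\bbH\times\bbS).
\]
The cover $h:M_\Lambda\to M$ is induced by $t\mapsto\bar t$.

For $u\in\bbS$ with $\bar u\in\mathcal P$, the \emph{modular knot} $C_u$ is the image of $S_{\bar u}\times\{u\}$. The stabilizer of $u$ has a generator $\sigma_u$ with attracting fixed point $\bar u$. We have $h_*C_u=C_{\sigma_u}$ and $\ell(C_u)=\ell(\sigma_u)$.

The manifold $M_\Lambda$ has one end over each cusp $\fa$. Let $d_\fa$ be the least positive integer such that $T_\fa^{d_\fa}$ fixes the points $u\in\bbS$ over $\fa$. We obtain $\ol M_\Lambda$ by adding a knot $\hat K_\fa$ whose positive meridian is the horocycle from $(z,u)$ to $(T_\fa^{d_\fa}z,u)$. Then $h$ extends with ramification index $d_\fa$ along $\hat K_\fa$, and $h_*\hat K_\fa=(N/d_\fa)K_\fa$. A nearby fiber $\{z\}\times\bbS$ is homologous to $d_\fa\hat K_\fa$ in a tubular neighborhood of $\hat K_\fa$.

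Let $\hat A$ be an admissible cycle in $\ol M_\Lambda$, with coefficient $\hat a(v)$ at $C_v$ and $\hat b_\fa$ at $\hat K_\fa$. The cycle $A=h_*\hat A$ has coefficients
\[
a(w)=\sum_{\bar v=w}\hat a(v),\qquad b_\fa=\frac N{d_\fa}\hat b_\fa,
\]
and $\ell(A)=\ell(\hat A)$. Choose $z_0$ off all $S_{\bar v}$ with $\hat a(v)\ne0$, and put
\[
\hat\epsilon_v(z)=\hat a(v)\bigl(\one_{\bar v}(z)-\one_{\bar v}(z_0)\bigr),\qquad\hat m_v(\sigma)=\hat\epsilon_v(\sigma^{-1}z_0).
\]
These satisfy \eqref{eq:eps}, and $\sum_{\bar v=w}\hat m_v=m_w$.

Write $(\!(x)\!)=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$. For $t,v\in\bbS$ with $\bar t\ne\bar v$, we define
\[
\langle t,v\rangle=\saw{\frac{\lfloor v-t\rfloor+1/2}N},\qquad
\hat\Phi(\sigma,t)=\frac1N\Phi_A(\sigma,\bar t)+\sum_v\hat m_v(\sigma)\langle t,v\rangle .
\]
For $N=1$ we have $\langle t,v\rangle=0$.

\begin{lemma}\label{lem:Phihat}
The step functions $\hat\Phi(\sigma,\cdot)$ satisfy the following.
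\begin{enumerate}
\item $\hat\Phi(\sigma_1\sigma_2,t)=\hat\Phi(\sigma_1,\sigma_2t)+\hat\Phi(\sigma_2,t)$.
\item $\jump\hat\Phi(\sigma,\cdot)=\sum_v\hat m_v(\sigma)[v]+\frac{n_0}N\sum_{\bar v=\infty}\bigl([v]-[\sigma^{-1}v]\bigr)$.
\item $\hat\Phi(T_\fa^{d_\fa},u)=\hat b_\fa$ if $\bar u=\fa\in\R$ is a cusp.
\end{enumerate}
\end{lemma}

\begin{proof}
An increasing homeomorphism of $\R$ commuting with $t\mapsto t+1$ preserves $\lfloor v-t\rfloor$. Hence $\langle\sigma t,\sigma v\rangle=\langle t,v\rangle$. Now (1) follows from \eqref{eq:eps} and Lemma \ref{lem:Phi} (1).

By its definition, $\langle\cdot,v\rangle$ has jump $[v]-\frac1N\sum_{k=0}^{N-1}[v+k]$. After summation against $\hat m_v(\sigma)$, the second part cancels the jumps of $\frac1N\Phi_A(\sigma,\bar t)$ over $\mathcal P$. This gives (2).

For (3), put $\sigma=T_\fa^{d_\fa}$ and take $z_1$ in a small horoball at $\fa$. All $\hat\epsilon_v$ are constant on this horoball, so \eqref{eq:eps} gives $\hat m_v(\sigma)=\hat\epsilon_v(z_1)-\hat\epsilon_{\sigma v}(z_1)$. Since $\langle u,\sigma v\rangle=\langle u,v\rangle$, it follows that $\sum_v\hat m_v(\sigma)\langle u,v\rangle=0$. By Lemma \ref{lem:Phi}, the remaining term is $d_\fa b_\fa/N=\hat b_\fa$.
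\end{proof}

\subsection{The additive character $\chi_{\hat A}$}

Let $|\hat A|$ be the union of the knots occurring in $\hat A$, and let $Y\subset\bbH\times\bbS$ be the preimage of $M_\Lambda-|\hat A|$. It is a connected Galois cover with group $\Gamma$. Orient the stable leaves by $dx\wedge dy$, and consider the real $2$-chain
\[
W=\sum_v\hat\epsilon_v\cdot(\bbH\times\{v\})+\frac{n_0}N\sum_{\bar v=\infty}\bbH\times\{v\}.
\]
The term of the first sum indexed by $v$ is the half of the leaf which is bounded by $S_{\bar v}\times\{v\}$ and does not contain $(z_0,v)$. Its multiplicity is $\hat a(v)$ if it is the left half, and $-\hat a(v)$ if it is the right half. Hence $W$ is locally finite, and
\[
\partial W=\sum_v\hat a(v)\,S_{\bar v}\times\{v\}.
\]
So $W$ has no boundary in $Y$. For a path $c$ in $Y$ with endpoints off $W$, the intersection number $W\cdot c$ is therefore invariant under homotopies fixing the endpoints. A crossing in the direction of increasing $t$ counts positively.

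\begin{proposition}\label{prop:chi}
There is a homomorphism $\chi_{\hat A}:H_1(\ol M_\Lambda-|\hat A|;\Z)\to\R$ with the following properties.
\begin{enumerate}
\item If $c$ is a path in $Y$ from $(z,t)$ to $(\sigma z,\sigma t)$ with endpoints off $W$, then the value of $\chi_{\hat A}$ on the image of $c$ is $W\cdot c+\hat\Phi(\sigma,t)$.
\item Its value on the meridian of a component of $|\hat A|$ is the coefficient of that component in $\hat A$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:eps} and Lemma \ref{lem:Phihat} (2), we have
\[
W-\sigma^{-1}W=\bbH\times\jump\hat\Phi(\sigma,\cdot).
\]
Thus, for a path $e$ in $Y$ from $(z,t)$ to $(z',t')$ with endpoints off $W$ and $\sigma^{-1}W$,
\begin{equation}\label{eq:key}
W\cdot e-W\cdot\sigma e=\hat\Phi(\sigma,t')-\hat\Phi(\sigma,t).
\end{equation}

Fix $o=(z,t)$ with $\bar t\notin\mathcal P\cup\Gamma\infty$. An element of $\pi_1(M_\Lambda-|\hat A|)$ is a homotopy class of paths $c$ in $Y$ from $o$ to some $\sigma o$. Put $\chi(c)=W\cdot c+\hat\Phi(\sigma,t)$. If $c_k$ ends at $\sigma_ko$, then the product of $c_1$ and $c_2$ is $c_1$ followed by $\sigma_1c_2$. By \eqref{eq:key}, its value is
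\[
W\cdot c_1+W\cdot c_2-\hat\Phi(\sigma_1,\sigma_2t)+\hat\Phi(\sigma_1,t)+\hat\Phi(\sigma_1\sigma_2,t).
\]
By Lemma \ref{lem:Phihat} (1), this equals $\chi(c_1)+\chi(c_2)$. So $\chi$ is a homomorphism, and it factors through homology.

Next let $c'$ be a path from $o'=(z',t')$ to $\sigma o'$ as in (1), and join $o$ to $o'$ by a path $e$. The image of $c'$ is freely homotopic to the image of the path composed of $e$, $c'$, and the reverse of $\sigma e$. By \eqref{eq:key}, the value of $\chi$ on this path is $W\cdot c'+\hat\Phi(\sigma,t')$. This proves (1).

A meridian of $C_v$ lifts to a closed path, and $\hat\Phi(1,\cdot)=0$. So its value is $\hat a(v)$, by the formula for $\partial W$. Every cusp of $X$ has a representative $\fa\in\R$. A meridian of $\hat K_\fa$ then lifts to a horocycle in a leaf $\bbH\times\{u\}$ with $\bar u=\fa$, and this leaf misses $W$. So its value is $\hat b_\fa$, by Lemma \ref{lem:Phihat} (3). This proves (2). It also shows that $\chi$ extends over the cusp knots which do not occur in $\hat A$.
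\end{proof}

\subsection{The theorem on linking numbers}\label{ss:lk}

Recall that the linking number of two disjoint, rationally null-homologous cycles is the intersection number of one with a rational $2$-chain bounded by the other. If a knot occurs in both cycles, we replace its copy in the second cycle by a parallel. For a modular knot we take a nearby parallel curve in its stable leaf; the two sides give the same framing, the \emph{stable framing}. For $\hat K_\fa$ we take $1/d_\fa$ times a nearby fiber.

\begin{theorem}\label{thm:lk}
A cycle in $\ol M_\Lambda$ is admissible if and only if it is rationally null-homologous. For admissible $\hat A$ and $\hat B$, we have $\lk(\hat A,\hat B)=\chi_{\hat A}(\hat B)$, where
\[
\chi_{\hat A}(C_u)=\frac1N\Re\Psi_A(\sigma_u)+\sum_v\hat m_v(\sigma_u)\langle u,v\rangle,\qquad
\chi_{\hat A}(\hat K_\fa)=\frac{n_A(\fa)}{d_\fa}.
\]
\end{theorem}

\begin{proof}
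A rationally null-homologous cycle is admissible, because $H_1(\ol X;\Z)$ is torsion-free. Conversely, let $\hat A$ be admissible, and consider the exact sequence
\[
H^1(\ol M_\Lambda-|\hat A|;\R)\to H^2(\ol M_\Lambda,\ol M_\Lambda-|\hat A|;\R)\to H^2(\ol M_\Lambda;\R).
\]
By Proposition \ref{prop:chi} (2), the image of $\chi_{\hat A}$ in the middle group is the combination of the Thom classes with the coefficients of $\hat A$. Its image in the last group is the Poincar\'e dual of $\hat A$, which therefore vanishes.

Since $\hat B$ is rationally null-homologous, its class in $H_1(\ol M_\Lambda-|\hat A|;\Q)$ is a combination of meridians. On meridians, $\chi_{\hat A}$ agrees with the intersection number with any $2$-chain bounded by $\hat A$. Hence $\lk(\hat A,\hat B)=\chi_{\hat A}(\hat B)$.

The knot $C_u$ lifts to a path from $(z,u)$ to $(\sigma_uz,u)$ in the leaf $\bbH\times\{u\}$. If $\hat a(u)=0$, this leaf misses $W$. If $\hat a(u)\ne0$, we take the parallel on the side of $z_0$, which again misses $W$. In both cases Proposition \ref{prop:chi} (1) gives $\chi_{\hat A}(C_u)=\hat\Phi(\sigma_u,u)$, and the first formula follows from Lemma \ref{lem:Phi} (3).

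Finally, the intersection number of $W$ with a fiber $\{z\}\times\bbS$ is $\sum_v\hat\epsilon_v(z)+n_0=n_A(z)$. This gives the second formula.
\end{proof}

For $N=1$, this is Theorem \ref{thm:main} (I). Taking real parts in Theorem \ref{thm:rec} then gives Theorem \ref{thm:omni} (3). Parts (1) and (2) of that theorem are Theorems \ref{thm:cyc} and \ref{thm:rec}.

\subsection{Modular integrals of fractional weight}

It remains to obtain the finite sum in Theorem \ref{thm:lk} from automorphic objects.

Let $k_x\in G_N$ be the lifted rotation about $i$ which acts on $\bbS$ by $t\mapsto t+x$. For $\alpha\in\frac1N\Z$, a function $f$ on $G_N$ has \emph{weight} $2\alpha$ if $f(gk_x)=e^{2\pi i\alpha x}f(g)$. Let $D_0,D_1,D_2$ be the basis of the Lie algebra which acts on $\bbS$ by $\partial_\phi$, $\sin\phi\,\partial_\phi$, $\cos\phi\,\partial_\phi$, where $\phi=2\pi t$. We regard them as left-invariant vector fields. Then $[D_1,D_2]=\pm D_0$, and $D_0$ acts by $i\alpha$ in weight $2\alpha$. The Casimir operator is $\Omega=D_1^2+D_2^2-D_0^2$.

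For $v\in\bbS$, put
\[
P_{\alpha,v}(g)=\exp(-2\pi i\alpha\cdot g^{-1}v).
\]
This function has weight $2\alpha$, and $P_{\alpha,\sigma v}(\sigma g)=P_{\alpha,v}(g)$. It is annihilated by $\Omega$, because $(\sin\phi\,\partial_\phi)^2+(\cos\phi\,\partial_\phi)^2=\partial_\phi^2$.

\begin{proposition}\label{prop:U}
Let $\alpha\in\frac1N\Z$ with $0<\alpha<1$. There is a unique smooth function $U_\alpha$ of weight $2\alpha$ on $G_N$ such that $\Omega U_\alpha=0$ and
\[
U_\alpha^*(g)=U_\alpha(g)+\sum_v\hat\epsilon_v(gi)P_{\alpha,v}(g)
\]
is $\Gamma$-invariant and square integrable on $M_\Lambda$. It satisfies
\begin{equation}\label{eq:Ulaw}
U_\alpha(\sigma g)-U_\alpha(g)=\sum_v\hat m_v(\sigma)P_{\alpha,v}(g)\qquad(\sigma\in\Gamma).
\end{equation}
\end{proposition}

\begin{proof}
We first recall the classical lower bound for the spectrum in real weight (cf.~\cite{Ro}). Let $f$ be a smooth, compactly supported function of weight $2\alpha$ on $M_\Lambda$. Expanding $\|(D_1\pm iD_2)f\|^2\ge0$ gives $\|D_1f\|^2+\|D_2f\|^2\ge\alpha\|f\|^2$. Hence
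\[
(-\Omega f,f)\ge\alpha(1-\alpha)\|f\|^2.
\]
In weight $2\alpha$, the operator $\Omega$ differs by a constant from $D_0^2+D_1^2+D_2^2$. This is the Laplacian of a complete metric on $M_\Lambda$ which is invariant under the $k_x$. So $\Omega$ is essentially self-adjoint in weight $2\alpha$. By the bound, $\Omega f=f_0$ has a unique $L^2$-solution of weight $2\alpha$ for each $f_0\in L^2$ of that weight, and $f$ is smooth if $f_0$ is. This already proves the uniqueness of $U_\alpha$.

Let $\beta_w$ be a fixed smooth function of the signed distance to $S_w$ which agrees with $\one_w$ at distance at least $1$. Put
\[
Q(g)=\sum_v\hat a(v)\bigl(\beta_{\bar v}(gi)-\one_{\bar v}(z_0)\bigr)P_{\alpha,v}(g).
\]
This is a locally finite sum of smooth functions. Since $\Omega P_{\alpha,v}=0$, the function $\Omega Q=\sum_v\hat a(v)\,\Omega(\beta_{\bar v}P_{\alpha,v})$ is $\Gamma$-invariant, with compact support in $M_\Lambda$. Let $f$ be the $L^2$-solution of $\Omega f=\Omega Q$, and put $U_\alpha=f-Q$. Then
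\[
U_\alpha^*=f+\sum_v\hat a(v)(\one_{\bar v}-\beta_{\bar v})P_{\alpha,v}
\]
is invariant and square integrable. Formula \eqref{eq:Ulaw} follows from this invariance and \eqref{eq:eps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm (II)}]
Let $g=(z,u)$ lie on a lift of the modular knot $C_u$. Put $\sigma=\sigma_u$ and $\ell=\ell(\sigma)$, so that $\varphi^{s+\ell}g=\sigma\varphi^sg$. By \eqref{eq:Psi},
\[
\lim_{s\to\infty}R_A\bigl(\sigma,(\varphi^sg)i\bigr)=2\pi i\Bigl(\Psi_A(\sigma)+\frac{\ell(\hat A)\ell}{2\pi V}\Bigr).
\]

If $\hat m_v(\sigma)\ne0$, then $\bar v\ne\bar u$, so $g^{-1}v$ is not an integer. The lift of the flow $\xi\mapsto e^{-s}\xi$ fixes the integers and attracts each interval between them to its midpoint. Since $g^{-1}u=0$, we get
\[
\lim_{s\to\infty}(\varphi^sg)^{-1}v=\lfloor g^{-1}v\rfloor+\tfrac12=\lfloor v-u\rfloor+\tfrac12\quad\text{in }\bbS.
\]
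For $x\in\frac12+\Z$, we have
\[
\saw{\frac xN}=\sum_{j=1}^{N-1}\frac{e^{-2\pi ijx/N}}{2iN\sin(\pi j/N)}.
\]
Indeed, both sides have period $N$ and mean zero. Under $x\mapsto x+1$, both increase by $\frac1N-1$ if $x+\frac12\in N\Z$, and by $\frac1N$ otherwise.

Combining these formulas with \eqref{eq:Ulaw}, we obtain
\[
\frac1{2\pi i}\lim_{s\to\infty}\bigl(\mathcal F_{\hat A}(\varphi^{s+\ell}g)-\mathcal F_{\hat A}(\varphi^sg)\bigr)
=\frac{\Psi_A(\sigma)}N+\sum_v\hat m_v(\sigma)\langle u,v\rangle+\frac{\ell(\hat A)\ell}{2\pi NV}.
\]
Take real parts, sum over the components of $\hat B$, and apply Theorem \ref{thm:lk}.
\end{proof}

\section{Miscellaneous}\label{s5}

We finish with explicit formulas for $\Gamma_{p,q}$ and with some problems.

\subsection{Fourier expansions for $\Gamma_{p,q}$}

We use the notation of \cite{MU}. The only cusp is $\infty$, it has width $\lambda=2\cos\frac\pi p+2\cos\frac\pi q$, and $q_\lambda=e^{2\pi iz/\lambda}$. We have $V=2\pi r/pq$, $\ol M=L(r,p-1)$, and $K=K_\infty=\ol K_{p,q}$.

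For $A=K$ we get $\nu=pq/r$. The uniqueness in Proposition \ref{prop:omega} shows that $E_K^*=E_2^{(p,q),*}$, and that we may take $F_K=\frac1r\log\Delta_{p,q}$. So $\psi_K=\psi_{p,q}/r$, and Theorem \ref{thm:main} (I) with \eqref{eq:RePsi} gives the first formula of \eqref{eq:MU}.

Now let $A=C_\gamma$ with $\tr\gamma>2$, and take $z_0$ near the cusp $\infty$. The reciprocity law for $A$ and $K$ gives $\nu=\psi_{p,q}(\gamma)/r+i\ell(\gamma)/V$. For $m\ge0$, let $J_m=q_\lambda^{-m}+O(q_\lambda)$ be the modular function holomorphic on $\bbH$. Let $E_2^{(p,q)}$ be the holomorphic part of $E_2^{(p,q),*}$.

\begin{proposition}
We have
\[
F_{C_\gamma}'(z)=iV\nu E_2^{(p,q)}(z)+\frac1\lambda\sum_{m\ge0}q_\lambda^m\int_{C_\gamma}J_m(\tau)\bigl(ds-iVE_2^{(p,q),*}(\tau)\,d\tau\bigr).
\]
\end{proposition}

\begin{proof}
We follow the argument given for $\SL_2\Z$ in \cite{Ma}. The invariant form $\omega_A-iV\nu_AE_2^{(p,q),*}dz$ is holomorphic off $\mathcal S_A$, and it jumps by $ds-iVE_2^{(p,q),*}dz$ across the closed geodesic. Near $\infty$ it equals $(F_A'-iV\nu E_2^{(p,q)})\,dz=\sum_{n\ge0}c_nq_\lambda^n\,dz$. Multiply it by $J_m$ and apply Stokes' theorem to $X$ truncated at a horocycle. The integral of the jump then equals the integral over the horocycle, which is $\lambda c_m$.
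\end{proof}

For $(p,q)=(2,3)$, this shows that Matsusaka's function $F_\gamma^{\rm lk}$ is $F_{C_\gamma}'+\ell(\gamma)E_2$. By \eqref{eq:law} we have $\Im\Psi_K(\sigma)=-\ell(\sigma)/V$. So the summand $\ell(\gamma)E_2$ accounts for the last term of \eqref{eq:Psi}, and Theorem \ref{thm:main} (I) becomes \cite[Theorem 1.2]{Ma}.

\subsection{Modular knots around the torus knot}

Take for $\Lambda$ the group $G_r$ of \cite[Subsection 4.1]{MU}. Then $N=r$, $\ol M_\Lambda=S^3$, and $\hat K_\infty=K_{p,q}$. Write $(\xi,l)$ for the point $t\in\bbS$ with $\bar t=\xi\in\R$ and $\lfloor t\rfloor=l\in\Z/r\Z$. For $g\in\Gamma_{p,q}$ with $j(g,\xi)>0$, we have
\begin{equation}\label{eq:action}
g(\xi,l)=\bigl(g\xi,\ l-(pq)^{-1}\psi_{p,q}(g)\bigr),\qquad
\bigl\langle(\xi,l),(w,l')\bigr\rangle=\saw{\frac{l'-l+\frac12\sgn(w-\xi)}r},
\end{equation}
where $(pq)^{-1}$ is the inverse modulo $r$. The second formula is the definition. For the first, note that $r\Phi_K(g,\xi)=\psi_{p,q}(g)+\frac{pq}\pi\arg j(g,\xi+i0)$ is an integer. By Lemma \ref{lem:Phi} (1) and (2), the rule $(\xi,l)\mapsto(g\xi,\,l-(pq)^{-1}r\Phi_K(g,\xi))$ extends to a continuous action on $\bbS$ lifting the action on $\partial\bbH$. Such a lift is unique, because ${\rm Hom}(\Gamma_{p,q},\Z/r\Z)=0$.

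If $\bar u=w_\gamma$ with $\gamma$ primitive and $\tr\gamma>2$, then \eqref{eq:action} gives $\sigma_u=\gamma^m$ with $m=r/\gcd(r,\psi_{p,q}(\gamma))$. For $\hat A=K_{p,q}$ we have $A=rK$ and $\hat m_v=0$, so Theorem \ref{thm:lk} gives the second formula of \eqref{eq:MU}.

The next example shows that the terms of fractional weight are needed for two modular knots. Let $p=2$, and put
\[
T=\smat{1&\lambda\\0&1},\qquad\iota=\smat{0&-1\\1&0},\qquad L=\iota T^{-1}\iota^{-1}=\smat{1&0\\\lambda&1},\qquad\gamma=TL.
\]
We have $\psi_{2,q}(T)=r$ and $\psi_{2,q}(L)=-r$, so $T$ and $L$ preserve the label $l$ on $\xi>0$. Hence $C_\gamma$ has $r$ distinct lifts $C_l=C_{(w_\gamma,l)}$ in $S^3$.

\begin{proposition}
We have $\lk(C_l,C_{l'})=0$ for $l\ne l'$, and each $C_l$ has self-linking number $-1$.
\end{proposition}

\begin{proof}
Let $\hat A=C_l$, and take $z_0$ high on the imaginary axis $I$. Then $\hat\Phi(T,\cdot)$ has no jumps, so it is constant. Since $\iota^2=1$ in $\PSL_2\R$, the cocycle relation gives
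\[
\hat\Phi(\gamma,t)=\hat\Phi(\iota,t)-\hat\Phi(\iota,Lt).
\]

The translates of $I$ tessellate $\bbH$ by ideal $q$-gons, and $\Gamma$ acts simply transitively on the oriented edges. The axis of $\gamma$ crosses $I$, $TI$, and $\gamma I$ consecutively. So exactly two of its translates cross $I$ from left to right. Their endpoints are $w_\gamma$ and $T^{-1}w_\gamma=Lw_\gamma$, with $0<Lw_\gamma<w_\gamma$. Over $\xi>0$, the function $\hat\Phi(\iota,\cdot)$ therefore jumps only at points $v$ over these two endpoints, and there it jumps by $\hat m_v(\iota)=-\hat a(v)$.

Take $t$ slightly to the right of $(w_\gamma,l')$. Then $Lt$ lies slightly to the right of $(Lw_\gamma,l')$. Hence $\lk(C_l,C_{l'})=\hat\Phi(\gamma,t)=-\hat a(w_\gamma,l')$, which is the assertion.
\end{proof}

The numbers $\langle u,v\rangle$ sum to zero as $u$ runs over the points above $w_\gamma$. So in this example the holomorphic term $\frac1r\Re\Psi_{C_\gamma}(\gamma)$ equals $-1/r$ for every pair $(l,l')$. For $q\ge5$ it is not an integer.

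\subsection{Further problems}

\subsubsection{The imaginary part}
Theorem \ref{thm:rec} expresses the alternating pairing $\Im\Psi_A(B)$ through lengths and angles when $A$ and $B$ are transverse. We have not studied its normalization for cycles with a common geodesic, nor its variation over the Teichm\"uller space of $\Gamma$.

\subsubsection{Fourier coefficients in fractional weight}
For $\Gamma_{p,q}$, we obtained the coefficients of $F_A$ as cycle integrals. It is natural to ask for a similar description of the functions $U_{j/r}$.

\end{document}
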